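\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathscr{J}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Exact growth for $A_2$ cavitation problems]{The exact growth of minimizers in free boundary problems with arbitrary $A_2$ weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth of nonnegative local minimizers of $\int \omega|\nabla u|^2+\chi_{\{u>0\}}$ at every free boundary point and every scale, assuming only that $\omega$ is an $A_2$ weight. The rate is an explicit gauge of the weight, and the constants depend only on the dimension and the $A_2$ constant. This contains the $C^{1+\gamma}$ estimate of Lamboley, Sire and Teixeira, and replaces its two hypotheses by necessary and sufficient conditions. We also show that minimizers are continuous for all $A_q$ weights exactly when $q\le 1+2/d$.
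\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns nonnegative local minimizers of the cavitation functional
\begin{equation}\label{J}
\J(u,\Omega)=\int_\Omega\big(\omega(x)|\nabla u|^2+\chi_{\{u>0\}}\big)\,dx .
\end{equation}
Here $\Omega\subset\R^d$ is open, $d\ge2$, and $\omega$ is a Muckenhoupt $A_2$ weight:
\[
[\omega]_{A_2}:=\sup_{B\text{ ball}}\Big(\frac1{|B|}\int_B\omega\Big)\Big(\frac1{|B|}\int_B\omega^{-1}\Big)<\infty .
\]
Such a weight may vanish, or blow up, on a dense set. We ask how fast a minimizer grows away from a point $x_0$ of the free boundary $\partial\{u>0\}\cap\Omega$.

For $\omega\equiv1$ the growth is linear, by the work of Alt and Caffarelli \cite{AC}. The linear bound persists in measurable, uniformly elliptic media \cite{dPT}, and Snelson and Teixeira \cite{ST} found its analogue for unbounded jump terms. Lamboley, Sire and Teixeira \cite{LST} began the study of $A_2$ weights, under two hypotheses:
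\begin{itemize}
\item[(H1)] $\omega\ge\tau_0>0$ almost everywhere;
\item[(H2)] for some $-d<\alpha\le0$, the weights $t^{-\alpha}\omega(x_0+t\,\cdot)$ converge in $L^1_{\rm loc}$ to an $A_2$ weight as $t\to0$.
\end{itemize}
Their main result, \cite[Theorem 12]{LST}, is the estimate
\begin{equation}\label{LSTbound}
\sup_{B_r(x_0)}u\le C(d,\omega)\,r^{1+|\alpha|/2}.
\end{equation}
They also give a lower bound of the same order, and remark that degeneracies of order less than two could be treated likewise. More recently, Nascimento, Nguyen and Stinga \cite{NNS} proved H\"older continuity without (H1) for a related problem, in which volume is measured by $\omega\,dx$. We know of no growth estimate for \eqref{J} with a general $A_2$ weight.

We remove both hypotheses. On a ball $B=B_r(x)$, the two terms of $\J$ balance when $u$ has height
\[
\phi(B)=\phi(x,r):=r\Big(\frac{|B|}{\omega(B)}\Big)^{1/2},\qquad \omega(B):=\int_B\omega .
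\]
The natural guess is that $\sup_{B_r(x_0)}u$ is comparable to $\phi(x_0,r)$, or at least to $\sup_{s\le r}\phi(x_0,s)$. Both guesses are false in general. If $\phi(D)$ is much larger than $u$ on a ball $D$, however small, then $u$ vanishes on the middle half of $D$, and the effect of these holes adds up over the scales. To measure it, let
\[
E(s,\lambda):=\bigcup\big\{D:\ D\subset B_s(x_0)\text{ is a ball and }\phi(D)>\lambda\big\},
\]
and define, with $\inf\emptyset=\infty$,
\begin{equation}\label{gauge}
\Psi(x_0,r):=\inf\Big\{\lambda>0:\ \int_0^r\frac{|E(s,\lambda)|}{\omega(B_s(x_0))}\,s\,ds\le\lambda^2\Big\}.
\end{equation}
This gauge depends on the weight alone. Our main result, Theorem \ref{main}, states that
\begin{equation}\label{law}
C^{-1}\big(u(x_0)+\Psi(x_0,r)\big)\le\sup_{B_r(x_0)}u\le C\big(u(x_0)+\Psi(x_0,r)\big)
\end{equation}
for every $A_2$ weight, every $x_0\in\overline{\{u>0\}}$ and every $r$ with $B_{4r}(x_0)\Subset\Omega$. The constant depends only on $d$ and $[\omega]_{A_2}$. Here $u$ is the upper semicontinuous representative, so at a free boundary point the term $u(x_0)$ vanishes exactly when $u$ is continuous there. We draw four consequences.
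\begin{enumerate}
\item The exact substitute for (H1) is that $\phi(D)\to0$ as the ball $D$ approaches $x_0$. At a free boundary point, this is necessary and sufficient for all minimizers to be continuous there (Theorem \ref{cont}).
\item The exact substitute for (H2) is $\liminf_{r\to0}r^{-d-\alpha}\omega(B_r(x_0))>0$. At a free boundary point where $u$ is continuous, this is equivalent to $\sup_{B_r(x_0)}u=O(r^{1-\alpha/2})$, for every $\alpha<2$ (Corollary \ref{power}).
\item The scaling law $\sup_{B_r(x_0)}u\simeq\phi(x_0,r)$ holds uniformly along all free boundaries if and only if $\phi$ is increasing under inclusion, up to a constant (Theorem \ref{balance}). This is so for every weight in $A_{1+2/d}$, hence for every $A_2$ weight in the plane.
\item The exponent $1+2/d$ is sharp. For each $q\in(1+2/d,2]$ there is an $A_q$ weight for which every nonzero minimizer is discontinuous and has a free boundary of positive volume (Theorem \ref{threshold}). In particular $u(x_0)$ cannot be dropped from \eqref{law}.
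\end{enumerate}

The proof in \cite{LST} uses compactness in the uniform norm, which (4) rules out in general. We instead compare the volume of $\{u=0\}$, at each scale, with the measure $\operatorname{div}(\omega\nabla u)$, and sum over scales. Several tools are classical. The comparison with harmonic replacements comes from \cite{AC}; see \cite{DHN} for a recent use of the fact that its error is the volume of the zero set. The first part of Proposition \ref{flux} is a form of the potential estimates in \cite{FJK,KM}. The covering in Lemma \ref{cover} is modelled on the boxing inequality \cite{G}. The condition in (3) is of the kind that governs two-weight Poincar\'e inequalities \cite{CW}.

Section \ref{s:setup} recalls the linear theory and records elementary properties of $\Psi$. Sections \ref{s:basic}, \ref{s:nondeg} and \ref{s:flux} contain the estimates at a single scale. We prove \eqref{law} in Section \ref{s:main}. The characterizations and examples are in Section \ref{s:cont}, and Section \ref{s:geom} gives density estimates.

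\section{Mathematical set-up}\label{s:setup}

A constant is \emph{universal} if it depends only on $d$ and $[\omega]_{A_2}$. The letters $c,C$ denote positive universal constants, and $a\simeq b$ means $ca\le b\le Ca$. Balls are open, and $tB$ is the concentric dilate of $B$. We take $\omega$ to be defined on $\R^d$. This is no loss for local questions, since an $A_2$ weight on a cube extends by reflection.

There is a universal $\delta>0$ such that
\begin{equation}\label{Ainf}
c\Big(\frac{|A|}{|B|}\Big)^2\le\frac{\omega(A)}{\omega(B)}\le C\Big(\frac{|A|}{|B|}\Big)^{\delta}
\end{equation}
for every measurable subset $A$ of a ball $B$; see \cite{CF} or \cite[Chapter 15]{HKM}. In particular $\omega(D)\simeq\omega(B)$ and $\phi(D)\simeq\phi(B)$ when $D\subset B$ are balls of comparable radii. We use this doubling property freely.

Let $H^1(\Omega,\omega)$ be the Sobolev space with squared norm $\int_\Omega(v^2+|\nabla v|^2)\omega$, and let $H^1_0(\Omega,\omega)$ be the closure of $C_c^\infty(\Omega)$. A function $v\in H^1_{\rm loc}(\Omega,\omega)$ is a \emph{subsolution} if $\int\omega\nabla v\cdot\nabla\eta\le0$ for all nonnegative $\eta\in C_c^\infty(\Omega)$. Supersolutions and solutions are defined accordingly. We need the following results from \cite{FKS} and \cite[Chapters 3, 6 and 15]{HKM}.

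\begin{theorem}[Poincar\'e inequality, solvability and comparison]\label{lin1}
Let $B$ be a ball of radius $r$. Then
\[
\int_Bf^2\omega\le Cr^2\int_B|\nabla f|^2\omega\qquad\text{for all }f\in H^1_0(B,\omega).
\]
For each $g\in H^1(B,\omega)$ there is a unique solution $h$ in $B$ with $h-g\in H^1_0(B,\omega)$. If $v,w\in H^1(B,\omega)$ are a subsolution and a supersolution, and $v-w\le f$ for some $f\in H^1_0(B,\omega)$, then $v\le w$.
\end{theorem}

\begin{theorem}[Harnack inequalities]\label{lin2}
Let $v\ge0$ in a ball $B$.
\begin{itemize}
\item[(a)] If $v$ is a subsolution, then $\esssup_{\frac12B}v\le C\omega(B)^{-1}\int_Bv\,\omega$.
\item[(b)] If $v$ is a supersolution, then $\omega(B)^{-1}\int_{\frac12B}v\,\omega\le C\essinf_{\frac12B}v$.
\item[(c)] If $v$ is a solution, then it is continuous and $\sup_{\frac34B}v\le C\inf_{\frac34B}v$. Moreover $\osc_{tB}v\le Ct^\mu\sup_Bv$ for $0<t<1$, with $\mu>0$ universal.
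\end{itemize}
\end{theorem}

\begin{theorem}[Semicontinuity]\label{lin3}
A nonnegative subsolution $v$ agrees almost everywhere with the function $x\mapsto\lim_{r\to0}\esssup_{B_r(x)}v$.
\end{theorem}

By a \emph{local minimizer} in $\Omega$ we mean a nonnegative $u\in H^1_{\rm loc}(\Omega,\omega)$ such that $\J(u,B)\le\J(v,B)$ whenever $B\Subset\Omega$ is a ball and $v-u\in H^1_0(B,\omega)$.

When a point $x_0$ is fixed we write $B_s=B_s(x_0)$, $\phi(s)=\phi(x_0,s)$, $\Psi(r)=\Psi(x_0,r)$ and
\[
\kappa(s):=\frac{s^2}{\omega(B_s)},\qquad I(r,\lambda):=\int_0^r\kappa(s)\,|E(s,\lambda)|\,\frac{ds}s .
\]
Thus $\kappa(s)|B_s|=\phi(s)^2$, and $I$ is the integral in \eqref{gauge}. The set $E(s,\lambda)$ increases with $s$ and decreases with $\lambda$. Hence $I(r,\lambda)\le\lambda^2$ for all $\lambda>\Psi(r)$, and
\begin{equation}\label{adm}
I(r,\lambda)\le A^2\lambda^2\ \text{ with }A\ge1\quad\Longrightarrow\quad\Psi(r)\le A\lambda .
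\end{equation}
We also put
\[
\phi^*(x_0,r):=\sup\{\phi(D):\ D\subset B_r(x_0)\text{ is a ball}\}.
\]

\begin{lemma}\label{gaugelem}
For all $x_0$ and $r$ we have $\Psi(r)\le\Psi(2r)\le C\Psi(r)$ and
\begin{equation}\label{sandwich}
c\sup_{s\le r}\phi(s)\le\Psi(r)\le\min\Big\{\phi^*(x_0,r),\ \Big(\int_0^r\phi(s)^2\frac{ds}s\Big)^{1/2}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\Psi$ is nondecreasing. The upper bounds hold because $E(r,\lambda)$ is empty for $\lambda\ge\phi^*(x_0,r)$, and because $E(s,\lambda)\subset B_s$.

If $\lambda<\phi(r/2)$, then $E(s,\lambda)\supset B_{r/2}$ for $s\ge r/2$, so $I(r,\lambda)\ge c\phi(r)^2$. Therefore any $\lambda$ with $I(r,\lambda)\le\lambda^2$ satisfies $\lambda\ge c\phi(r)$. Together with monotonicity, this gives the lower bound. For the same $\lambda$ we get $I(2r,\lambda)\le\lambda^2+C\phi(r)^2\le C\lambda^2$, and \eqref{adm} yields $\Psi(2r)\le C\Psi(r)$.
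\end{proof}

\section{Existence and harmonic replacements}\label{s:basic}

From now on $u$ is a local minimizer in $\Omega$ and $Z:=\{u=0\}$. For a ball $B\Subset\Omega$ and $\zeta\in H^1_0(B,\omega)$, extended by zero, we write
\[
\langle\nu,\zeta\rangle:=-\int\omega\nabla u\cdot\nabla\zeta .
\]
Suppose that $\zeta\ge0$ a.e.\ on $Z$. For $t>0$ we then have $\{u-t\zeta>0\}\subset\{u>0\}$ up to a null set, so minimality gives $0\le2t\langle\nu,\zeta\rangle+t^2\int\omega|\nabla\zeta|^2$. Letting $t\to0$, we obtain
\begin{equation}\label{sign}
\zeta\ge0\ \text{ a.e.\ on }Z\quad\Longrightarrow\quad\langle\nu,\zeta\rangle\ge0 .
\end{equation}
No sign is required of $\zeta$ outside $Z$. In particular $u$ is a subsolution, hence locally bounded, and $\nu=\operatorname{div}(\omega\nabla u)$ is a nonnegative Radon measure.

We always use the representative of $u$ given by Theorem \ref{lin3}. Its supremum and essential supremum agree on open sets, and
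\begin{equation}\label{rep}
u(x)=\lim_{r\to0}\ \sup_{B_r(x)}u\qquad\text{for every }x\in\Omega .
\end{equation}
Let $S(u)$ be the closure of $\{u>0\}$ in $\Omega$. The free boundary is $F(u)=S(u)\cap\overline Z$. By \eqref{rep}, $u$ is continuous at $x_0\in F(u)$ if and only if $u(x_0)=0$.

For a ball $B\Subset\Omega$, let $h_B$ be the solution in $B$ with $w_B:=h_B-u\in H^1_0(B,\omega)$. By comparison, $u\le h_B\le\sup_Bu$ in $B$. So $w_B$ is a nonnegative supersolution in $B$, and
\begin{equation}\label{pair}
\langle\nu,\zeta\rangle=\int_B\omega\nabla w_B\cdot\nabla\zeta\qquad\text{for all }\zeta\in H^1_0(B,\omega).
\end{equation}

\begin{lemma}\label{repl}
Let $B\Subset\Omega$ be a ball of radius $r$, and let $M\ge0$. Then
\begin{gather}
\langle\nu,w_B\rangle=\int_B\omega|\nabla w_B|^2\le|Z\cap B|,\label{energy}\\
\int_B\min\{w_B,M\}^2\,\omega\le Cr^2M\,\nu(\overline B).\label{trunc}
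\end{gather}
In particular $u$ is a solution in the interior of $\{u>0\}$.
\end{lemma}

\begin{proof}
Since $h_B$ is a solution, $\int_B\omega|\nabla w_B|^2=\int_B\omega(|\nabla u|^2-|\nabla h_B|^2)$. This is at most $|Z\cap B|$ because $\J(u,B)\le\J(h_B,B)$.

Next let $\zeta=\min\{w_B,M\}$, and let $\eta\ge\chi_B$ be smooth with support in a slightly larger ball. By \eqref{pair}, and by \eqref{sign} applied to $M\eta-\zeta$,
\[
\int_B\omega|\nabla\zeta|^2=\langle\nu,\zeta\rangle\le M\int\eta\,d\nu .
\]
Let $\eta$ decrease to $\chi_{\overline B}$ and apply the Poincar\'e inequality.
\end{proof}

Minimizers with constant boundary values will serve to test the sharpness of our conditions.

\begin{lemma}\label{const}
For each ball $B$ and each $t>0$ there is a local minimizer $v$ in $10B$ with
\[
0\le v\le t\qquad\text{and}\qquad\sup_Bv\ge t-C_1\phi(B),
\]
where $C_1$ is universal.
\end{lemma}

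\begin{proof}
By \cite[Theorem 5]{LST}, which holds for every $A_2$ weight, $\J(\cdot,10B)$ has a minimizer $v$ in $t+H^1_0(10B,\omega)$, and $0\le v\le t$. Comparison with the constant $t$ gives $\int_{10B}\omega|\nabla v|^2\le|10B|$. By the Poincar\'e inequality, $\int_B(t-v)^2\omega\le C\phi(B)^2\omega(B)$.
\end{proof}

\section{Universal nondegeneracy}\label{s:nondeg}

Nondegeneracy at the height $\phi$ requires nothing of the weight beyond the $A_2$ condition.

\begin{theorem}\label{nondeg}
There is a universal $c_0>0$ such that, for every ball $B\Subset\Omega$,
\[
\sup_Bu\le c_0\,\phi(B)\quad\Longrightarrow\quad u\equiv0\ \text{ in }\tfrac12B .
\]
\end{theorem}

\begin{proof}
For $B_s(y)\Subset\Omega$ put $M(s)=\sup_{B_s(y)}u$ and $a(s)=M(s)/\phi(y,s)$. Choose $\eta\in C_c^\infty(B_s(y))$ with $0\le\eta\le1$, $\eta=1$ on $B_{s/2}(y)$ and $|\nabla\eta|\le4/s$. The competitor $v=\min\{u,M(s)(1-\eta)\}$ vanishes on $Z$ and on $B_{s/2}(y)$, and $|\nabla v|^2\le|\nabla u|^2+M(s)^2|\nabla\eta|^2$. Hence
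\[
|\{u>0\}\cap B_{s/2}(y)|\le16\,s^{-2}M(s)^2\,\omega(B_s(y))=16\,a(s)^2\,|B_s(y)| .
\]
By Theorem \ref{lin2}(a) and \eqref{Ainf},
\[
M(s/4)\le CM(s)\,\frac{\omega(\{u>0\}\cap B_{s/2}(y))}{\omega(B_{s/2}(y))}\le Ca(s)^{2\delta}M(s).
\]
Since $\phi(y,s)\le C\phi(y,s/4)$, there is a universal $\varepsilon>0$ such that $a(s)\le\varepsilon$ implies both $a(s/4)\le\varepsilon$ and $M(s/4)\le M(s)/2$. By iteration, $a(s)\le\varepsilon$ implies $u(y)=0$.

Now let $B$ have radius $r$, assume $\sup_Bu\le c_0\phi(B)$, and let $y\in\frac12B$. Then $a(r/2)\le Cc_0\le\varepsilon$ if $c_0$ is small.
\end{proof}

\section{Flux estimates}\label{s:flux}

Fix $x_0\in\Omega$. For $B_s=B_s(x_0)\Subset\Omega$ write $h_s=h_{B_s}$, $w_s=w_{B_s}$ and
\[
m(s):=\sup_{B_s}u,\qquad H(s):=h_s(x_0).
\]
If $s<t$, then $h_s-h_t\le w_s$ in $B_s$, so $h_s\le h_t$ there by comparison. Thus $H$ is nondecreasing. By the Harnack inequality and \eqref{rep},
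\begin{equation}\label{Hm}
c\,m(s/2)\le H(s)\le m(s),\qquad\lim_{s\to0}H(s)=u(x_0).
\end{equation}
The increments of $H$ are governed by the measure $\nu$, and those of $H^2$ by the volume of the zero set.

\begin{proposition}\label{flux}
If $B_s\Subset\Omega$, then
\begin{equation}\label{flux1}
c\,\kappa(s)\,\nu(B_{s/2})\le H(s)-H(s/2)\le C\kappa(s)\,\nu(\overline{B_s}).
\end{equation}
If $B_{2s}\Subset\Omega$, then
\begin{equation}\label{flux2}
H(s)^2-H(s/2)^2\le C\kappa(s)\,|Z\cap B_{2s}| .
\end{equation}
\end{proposition}

\begin{proof}
The function $g=h_s-h_{s/2}=w_s-w_{s/2}$ is a nonnegative solution in $B_{s/2}$, and $g(x_0)=H(s)-H(s/2)$. By the Harnack inequality, $w_s\ge g\ge c\,g(x_0)$ in $B_{s/4}$. So \eqref{trunc}, with $M=g(x_0)$, gives
\[
g(x_0)^2\,\omega(B_{s/4})\le Cs^2g(x_0)\,\nu(\overline{B_s}).
\]
This is the upper bound in \eqref{flux1}.

For the lower bound, define $\psi\in H^1_0(B_s,\omega)$ by
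\[
\int\omega\nabla\psi\cdot\nabla\zeta=\int_{B_{s/2}}\zeta\,\omega\qquad\text{for all }\zeta\in H^1_0(B_s,\omega).
\]
It is a nonnegative supersolution. Testing with a cutoff function equal to $1$ on $B_{s/2}$ gives $\omega(B_{s/2})^2\le Cs^{-2}\omega(B_s)\int\omega|\nabla\psi|^2$. Therefore
\[
\int_{B_{s/2}}\psi\,\omega=\int\omega|\nabla\psi|^2\ge cs^2\omega(B_s),
\]
and Theorem \ref{lin2}(b) shows that $\psi\ge cs^2$ a.e.\ in $B_{s/2}$. Apply \eqref{sign} to $\psi-cs^2\eta$, where $\eta\in C_c^\infty(B_{s/2})$ increases to $\chi_{B_{s/2}}$. Using \eqref{pair} and Theorem \ref{lin2}(b) once more, we find
\[
cs^2\nu(B_{s/2})\le\langle\nu,\psi\rangle=\int_{B_{s/2}}w_s\,\omega\le C\omega(B_s)\,b,\qquad b:=\essinf_{B_{s/2}}w_s .
\]
Finally $b-g\le w_{s/2}$ in $B_{s/2}$, so $b\le g(x_0)$ by comparison. This proves \eqref{flux1}.

To prove \eqref{flux2}, choose $\eta\in C_c^\infty(B_{3s/2})$ with $0\le\eta\le1$ and $\eta=1$ on $\overline{B_s}$. On $Z\cap B_{3s/2}$ we have $w_{2s}=h_{2s}\ge cH(2s)$. Hence $w_{2s}-cH(2s)\eta\ge0$ on $Z$, and \eqref{sign} and \eqref{energy} give
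\[
cH(2s)\,\nu(\overline{B_s})\le\langle\nu,w_{2s}\rangle\le|Z\cap B_{2s}| .
\]
Now multiply the upper bound in \eqref{flux1} by $H(s)+H(s/2)\le2H(2s)$.
\end{proof}

We also need a lower bound for $\nu$ on balls that see both phases. Call a ball $D$ \emph{mixed} if
\[
2D\Subset\Omega,\qquad u\not\equiv0\ \text{ in }\tfrac12D,\qquad|Z\cap D|\ge\tfrac12\,4^{-d}|D| .
\]

\begin{lemma}\label{mixed}
If $D$ is mixed, then $\sup_Du\simeq\phi(D)$ and $|D|\le C\phi(D)\,\nu(\overline{2D})$.
\end{lemma}

\begin{proof}
Let $\rho$ be the radius of $D$ and $M=\sup_Du$. Theorem \ref{nondeg} gives $M>c_0\phi(D)$. By the Harnack inequality $h_{2D}\ge cM$ in $D$, so $w_{2D}\ge cM$ on $Z\cap D$. Also $\omega(Z\cap D)\ge c\,\omega(D)$ by \eqref{Ainf}.

The Poincar\'e inequality and \eqref{energy} now give $M^2\omega(D)\le C\rho^2|D|$, that is, $M\le C\phi(D)$. In the same way \eqref{trunc} gives $M^2\omega(D)\le C\rho^2M\nu(\overline{2D})$. As $\omega(D)/\rho^2=|D|/\phi(D)^2$, we conclude that
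\[
|D|\le C\,\frac{\phi(D)^2}{M}\,\nu(\overline{2D})\le C\phi(D)\,\nu(\overline{2D}).\qedhere
\]
\end{proof}

\section{Exact growth at the free boundary}\label{s:main}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $\omega$ be any $A_2$ weight, let $u$ be a local minimizer in $\Omega$, and let $B_{4r}(x_0)\Subset\Omega$. Then
\begin{equation}\label{upper}
\sup_{B_r(x_0)}u\le C\big(u(x_0)+\Psi(x_0,r)\big).
\end{equation}
If $x_0\in S(u)$, in particular if $x_0$ is a free boundary point, then also
\begin{equation}\label{lower}
\sup_{B_r(x_0)}u\ge c\big(u(x_0)+\Psi(x_0,r)\big).
\end{equation}
The constants depend only on $d$ and $[\omega]_{A_2}$.
\end{theorem}

When $\Psi(x_0,\cdot)=\infty$, the theorem says that every local minimizer vanishes near $x_0$. Both inequalities rest on the next lemma. It shows that, outside the mixed balls of large height, the zero set contributes only a telescoping sum.

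\begin{lemma}\label{cover}
Suppose that $B_{32s}\Subset\Omega$ and $u\not\equiv0$ in $B_s$. For $\lambda>0$, let $G$ be the union of the mixed balls $D\subset B_{5s}$ with $\phi(D)>\lambda$. Then
\[
\kappa(s)\,\big|(Z\cap B_s)\setminus G\big|\le C\lambda\,\big(H(32s)-H(16s)\big).
\]
\end{lemma}

\begin{proof}
Let $x\in Z\cap B_s$ be a Lebesgue density point of $Z$. Let $j\ge0$ be the least integer such that $Z$ occupies at least half of the volume of $B_{2^{-j}s}(x)$, and put $D_x=B_{2^{2-j}s}(x)$. Then
\[
D_x\subset B_{5s},\qquad\overline{2D_x}\subset B_{9s},\qquad|Z\cap D_x|\ge\tfrac12\,4^{-d}|D_x| .
\]
If $j=0$, then $\frac12D_x\supset B_s$. If $j\ge1$, then $Z$ occupies less than half of $\frac12D_x$, by the minimality of $j$. In both cases $u\not\equiv0$ in $\frac12D_x$, so $D_x$ is mixed.

If in addition $x\notin G$, then $\phi(D_x)\le\lambda$, and Lemma \ref{mixed} gives $|D_x|\le C\lambda\nu(\overline{2D_x})$. By the Vitali covering lemma, there are such points $x_i$ for which the balls $\overline{2D_{x_i}}$ are disjoint and the balls $\overline{10D_{x_i}}$ cover almost all of $(Z\cap B_s)\setminus G$. Therefore
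\[
\big|(Z\cap B_s)\setminus G\big|\le10^d\sum_i|D_{x_i}|\le C\lambda\,\nu(B_{16s}).
\]
The lower bound in \eqref{flux1}, at the radius $32s$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $s_k=2^{-k}r$ for $k\ge-2$, and
\[
\Delta_k:=H(s_k/2)^2-H(s_k/4)^2\quad(k\ge-2),\qquad T_k:=H(32s_k)-H(16s_k)\quad(k\ge5).
\]
By \eqref{Hm} and \eqref{flux2},
\begin{equation}\label{sums}
\begin{gathered}
\sum_{k\ge-2}\Delta_k=H(2r)^2-u(x_0)^2,\qquad\sum_{k\ge5}T_k\le H(r),\\
\Delta_k\le C\kappa(s_k)\,|Z\cap B_{s_k}| .
\end{gathered}
\end{equation}

\emph{The upper bound.} We may assume $\Psi(r)<\infty$. Take $\lambda>\Psi(r)$. Then $I(r,\lambda)\le\lambda^2$, and $\phi(r)\le C\lambda$ by Lemma \ref{gaugelem}. For $-2\le k\le4$, \eqref{sums} gives $\Delta_k\le C\phi(r)^2\le C\lambda^2$.

For $k\ge5$ we claim that
\[
\Delta_k\le C\kappa(s_k)\,|E(5s_k,\lambda)|+C\lambda T_k .
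\]
If $u\equiv0$ in $B_{s_k}$, then $\Delta_k=0$. Otherwise the claim follows from \eqref{sums} and Lemma \ref{cover}, since $G\subset E(5s_k,\lambda)$. Moreover, by doubling and the monotonicity of $E$,
\[
\kappa(s_k)\,|E(5s_k,\lambda)|\le C\int_{16s_k}^{32s_k}\kappa(s)\,|E(s,\lambda)|\,\frac{ds}s .
\]
Summing over $k$, we obtain
\[
H(2r)^2-u(x_0)^2\le C\lambda^2+CI(r,\lambda)+C\lambda H(r)\le C\lambda^2+\tfrac12H(2r)^2 .
\]
Since $H(2r)$ is finite, it follows that $m(r)\le CH(2r)\le C(u(x_0)+\lambda)$. Letting $\lambda\downarrow\Psi(r)$ proves \eqref{upper}.

\emph{The lower bound.} Let $x_0\in S(u)$, and now take $\lambda=m(r)/c_0>0$. By Theorem \ref{nondeg}, $u$ vanishes in $\frac12D$ for every ball $D\subset B_r$ with $\phi(D)>\lambda$. This has three consequences. First, $\phi(r)\le\lambda$. Second, no such $D$ is mixed, so $G=\emptyset$ in Lemma \ref{cover} whenever $s\le r/32$. Third, by the Vitali covering lemma,
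\[
|E(s,\lambda)|\le10^d\,|Z\cap B_s|\qquad\text{for }s\le r .
\]
Since $x_0\in S(u)$, Lemma \ref{cover} applies at every radius $s_k$ with $k\ge5$, and
\[
\int_{s_{k+1}}^{s_k}\kappa(s)\,|E(s,\lambda)|\,\frac{ds}s\le C\kappa(s_k)\,|Z\cap B_{s_k}|\le C\lambda T_k .
\]
The integral over $(r/32,r)$ is at most $C\phi(r)^2\le C\lambda^2$. As $H(r)\le m(r)=c_0\lambda$, we get
\[
I(r,\lambda)\le C\lambda^2+C\lambda H(r)\le C\lambda^2 .
\]
By \eqref{adm}, $\Psi(r)\le Cm(r)$. Since also $u(x_0)\le m(r)$, this proves \eqref{lower}.
\end{proof}

\begin{corollary}\label{star}
If $x_0\in\overline Z$ and $B_{4r}(x_0)\Subset\Omega$, then $\sup_{B_r(x_0)}u\le C\phi^*(x_0,r)$.
\end{corollary}

\begin{proof}
Let $0<\varepsilon<r/2$ and choose $y\in Z\cap B_\varepsilon(x_0)$. By \eqref{upper} at $y$ and \eqref{sandwich},
\[
\sup_{B_{r-2\varepsilon}(x_0)}u\le\sup_{B_{r-\varepsilon}(y)}u\le C\Psi(y,r-\varepsilon)\le C\phi^*(x_0,r).
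\]
Let $\varepsilon\to0$.
\end{proof}

\begin{corollary}\label{power}
Let $u$ be continuous at $x_0\in F(u)$, and let $\alpha<2$. If $B_{4r}\Subset\Omega$ and $\omega(B_s)\ge\tau s^\alpha|B_s|$ for some $\tau>0$ and all $s\le r$, then
\begin{equation}\label{explicit}
\sup_{B_r}u\le\frac{C}{\sqrt{\tau(2-\alpha)}}\;r^{1-\alpha/2}.
\end{equation}
Moreover, as $r\to0$:
\begin{itemize}
\item[(i)] $\sup_{B_r}u=O(r^{1-\alpha/2})$ if and only if $\liminf r^{-d-\alpha}\omega(B_r)>0$;
\item[(ii)] $r^{\alpha/2-1}\sup_{B_r}u$ stays between two positive constants if and only if $r^{-d-\alpha}\omega(B_r)$ does.
\end{itemize}
\end{corollary}

\begin{proof}
Since $u(x_0)=0$, Theorem \ref{main} and \eqref{sandwich} give
\[
c\,\phi(r)^2\le m(r)^2\le C\int_0^r\phi(s)^2\,\frac{ds}s .
\]
This proves \eqref{explicit}, (i), and the ``if'' part of (ii). Conversely, suppose that $K^{-1}\le r^{\alpha-2}m(r)^2\le K$ for small $r$. Then $\phi(s)^2\le CKs^{2-\alpha}$ for small $s$. Splitting the integral at $\varepsilon r$ and using doubling, we get
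\[
K^{-1}r^{2-\alpha}\le\frac{CK}{2-\alpha}(\varepsilon r)^{2-\alpha}+C(\varepsilon)\,\phi(r)^2 .
\]
For small fixed $\varepsilon$, this bounds $r^{\alpha-2}\phi(r)^2$ from below.
\end{proof}

Under (H1) we have $\phi^*(x_0,r)\le r/\sqrt{\tau_0}$. So (H1) alone gives, by Corollary \ref{star}, continuity and at most linear growth at all free boundary points. Under (H2), $r^{-d-\alpha}\omega(B_r)$ has a positive limit. Thus \eqref{LSTbound} is a special case of \eqref{explicit}.

\begin{remark}
The proof of Theorem \ref{main} also applies to the functional $\int A\nabla u\cdot\nabla u+\sigma\chi_{\{u>0\}}$, where $A$ is a symmetric matrix comparable to $\omega\,\mathrm{Id}$ and $\sigma$ is an $A_\infty$ weight. One replaces $|B|$ and $|E(s,\lambda)|$ by $\sigma(B)$ and $\sigma(E(s,\lambda))$ in the definitions of $\phi$ and $\Psi$. Indeed, Theorems \ref{lin1}--\ref{lin3} hold for $A$, the measure $\sigma$ is doubling, and \eqref{Ainf} holds between any two of $dx$, $\omega$ and $\sigma$, with other exponents. The constants then depend also on $A$ and $\sigma$ through these bounds.
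\end{remark}

\section{Continuity and the scaling law}\label{s:cont}

We first determine when the term $u(x_0)$ disappears from \eqref{law} at a free boundary point.

\begin{theorem}\label{cont}
Let $\omega\in A_2$, and let $x_0$ be a free boundary point of at least one local minimizer. The following are equivalent.
\begin{itemize}
\item[(a)] Every local minimizer defined near $x_0$ is continuous at $x_0$.
\item[(b)] $\phi^*(x_0,r)\to0$ as $r\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (b), and let $u$ be a local minimizer. If $x_0\in\overline Z$, Corollary \ref{star} gives continuity. Otherwise $u$ is a solution near $x_0$.

Assume (a). Applying \eqref{lower} to a minimizer whose free boundary contains $x_0$, we see that $\Psi(r)\to0$ as $r\to0$. Suppose that (b) fails, so that $\phi^*(x_0,r)>\ell>0$ for all $r$. Let $v$ be given by Lemma \ref{const} for $B=B_r(x_0)$ and $t=c_0\ell$. Every neighborhood of $x_0$ contains a ball $D\subset B$ with $\phi(D)>\ell$, and $v\equiv0$ in $\frac12D$ by Theorem \ref{nondeg}. On the other hand, \eqref{upper} and \eqref{sandwich} give
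\[
c_0\ell\le\sup_{B_r}v+C_1\phi(r)\le C\big(v(x_0)+\Psi(r)\big).
\]
If $r$ was chosen small, then $v(x_0)>0$. So $v$ is discontinuous at $x_0$, contrary to (a).
\end{proof}

Next we characterize the weights for which the growth is the one predicted by scaling. The lower bound $\sup_{B_r(x_0)}u>c_0\phi(x_0,r)$ always holds at free boundary points, by Theorem \ref{nondeg}.

\begin{theorem}\label{balance}
For $\omega\in A_2$ the following are equivalent.
\begin{itemize}
\item[(a)] There is $K$ such that $\phi(D)\le K\phi(B)$ for all balls $D\subset B$.
\item[(b)] There is $K'$ such that $\sup_{B_r(x_0)}u\le K'\phi(x_0,r)$ whenever $u$ is a local minimizer in an open set $\Omega$, $x_0\in F(u)$ and $B_{4r}(x_0)\Subset\Omega$.
\end{itemize}
If {\rm(a)} holds, one can take $K'=CK$.
\end{theorem}

\begin{proof}
Corollary \ref{star} shows that (a) implies (b). Assume (b), and let $D\subset B$, where $B$ has radius $r$. Let $v$ be given by Lemma \ref{const} with $t=c_0\phi(D)$. Then $v\equiv0$ in $\frac12D$.

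If $t\le C_1\phi(B)$ there is nothing to prove. Otherwise $B$ meets both $\{v=0\}$ and $\{v>0\}$, so it contains a point $x_0\in F(v)$. Since $B\subset B_{2r}(x_0)$ and $B_{8r}(x_0)\Subset10B$,
\[
c_0\phi(D)-C_1\phi(B)\le\sup_{B_{2r}(x_0)}v\le K'\phi(x_0,2r)\le CK'\phi(B).\qedhere
\]
\end{proof}

Recall that $\omega\in A_q$, for $q>1$, means
\[
[\omega]_{A_q}:=\sup_B\Big(\frac1{|B|}\int_B\omega\Big)\Big(\frac1{|B|}\int_B\omega^{-1/(q-1)}\Big)^{q-1}<\infty,
\]
and that $V\in A_1$ means $|B|^{-1}\int_BV\le K\essinf_BV$ for some $K$ and all balls $B$. These classes increase with $q$. It is immediate from the definitions that $V\in A_1$ implies $V^{1-q}\in A_q$. It is also immediate that a locally integrable sum of $A_1$ weights with a common constant $K$ is in $A_1$. For fixed $0<\beta<d$, the weights $|x-a|^{-\beta}$ are in $A_1$, with a constant independent of $a$.

\begin{theorem}\label{threshold}
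\begin{itemize}
\item[(a)] If $\omega\in A_{1+2/d}$, then local minimizers are locally H\"older continuous, and
\[
c_0\,\phi(x_0,r)\le\sup_{B_r(x_0)}u\le C[\omega]_{A_{1+2/d}}^{1/2}\,\phi(x_0,r)
\]
whenever $x_0\in F(u)$ and $B_{4r}(x_0)\Subset\Omega$.
\item[(b)] If $1+2/d<q\le2$, there is a bounded weight $\omega\in A_q$ such that every local minimizer $u$, in any open set, satisfies $\{u>0\}\subset F(u)$ and is discontinuous at every point of $\{u>0\}$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $D\subset B$ be balls of radii $\rho$ and $r$. If $\omega\in A_q$, H\"older's inequality gives $(|D|/|B|)^q\le[\omega]_{A_q}\,\omega(D)/\omega(B)$. In other words,
\begin{equation}\label{decay}
\phi(D)^2\le[\omega]_{A_q}\Big(\frac\rho r\Big)^{d+2-dq}\phi(B)^2 .
\end{equation}
With $q=1+2/d$, the growth estimate follows from Theorems \ref{balance} and \ref{nondeg}.

By \cite{CF}, $\omega$ also belongs to $A_q$ for some $q<1+2/d$. So there is $\gamma>0$ such that $\phi(x,\rho)=O(\rho^\gamma)$, locally uniformly in $x$. Let $x,y$ lie in a compact subset of $\Omega$, with $t=|x-y|$ small. If $B_{\sqrt t}(x)$ contains a point $z\in Z$, then $x,y\in B_{2\sqrt t}(z)$, and $u=O(t^{\gamma/2})$ in this ball by Corollary \ref{star}. Otherwise $u$ is a solution in $B_{\sqrt t}(x)$, and $|u(x)-u(y)|=O(t^{\mu/2})$ by Theorem \ref{lin2}(c).

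(b) Choose $\beta$ with $2/(q-1)<\beta<d$ and a dense sequence $(a_j)$ in $\R^d$. Put
\[
V(x)=1+\sum_{j\ge1}2^{-j}|x-a_j|^{-\beta},\qquad\omega=V^{1-q}.
\]
Then $V\in A_1$, so $\omega\in A_q$, and $\omega\le1$. Since $\omega\le2^{j(q-1)}|x-a_j|^{\beta(q-1)}$,
\[
\phi(a_j,r)^2\ge2^{-j(q-1)}\,r^{2-\beta(q-1)}\longrightarrow\infty\qquad\text{as }r\to0 .
\]
A local minimizer is locally bounded, so by Theorem \ref{nondeg} it vanishes near each $a_j$ in its domain. Thus $Z$ contains a dense open set, and both assertions follow.
\end{proof}

In (b), nonzero minimizers exist by Lemma \ref{const}, and their free boundaries have positive volume. Their discontinuities cannot be removed by changing $u$ on a null set, in view of \eqref{rep}. Almost every point of $\{u>0\}$ is a Lebesgue point of $\omega$ with $\omega>0$, and at such a point (H2) holds with $\alpha=0$. So the term $u(x_0)$ in \eqref{law} is needed even at free boundary points that satisfy (H2).

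Our last example shows that $\Psi(x_0,r)$ is not determined, even up to constants, by the size of $\omega$ on the balls centered at $x_0$.

\begin{example}
Let $d\ge3$, $2<\beta<d$ and $a_k=2^{-k}e_1$. Consider
\[
\omega_1=|x|^2,\qquad\omega_2=\Big(|x|^{-2}+\sum_{k\ge1}|a_k|^{\beta-2}|x-a_k|^{-\beta}\Big)^{-1}.
\]
Both are reciprocals of $A_1$ weights, so both are in $A_2$. Constants in this example may depend on $\beta$. By the $A_2$ condition, $\phi(x,r)^2$ is comparable to $r^2$ times the mean of $\omega^{-1}$ on $B_r(x)$. For $0<b<d$, the mean of $|\cdot-a|^{-b}$ on $B_r(x)$ is comparable to $(r+|x-a|)^{-b}$. Summing geometric series, we find that
\[
\phi(0,r)\simeq1\quad\text{for all }r>0\text{ and for both weights.}
\]

For $\omega_1$ we have $\phi\le C$ on all balls, so $\Psi(0,r)\simeq1$ by \eqref{sandwich}. For $\omega_2$ we have $\phi(a_k,\varepsilon|a_k|)^2\ge c\,\varepsilon^{2-\beta}$ for all $k$. Given $\lambda$, choose $\varepsilon<1$ so that the right side exceeds $\lambda^2$. Then $|E(s,\lambda)|\ge(\varepsilon/4)^d|B_s(0)|$ for all $s\le1$. Hence $\Psi(0,r)=\infty$, and every local minimizer for $\omega_2$ vanishes near the origin.

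For $\omega_2$ one also cannot replace $\Psi(x_0,r)$ by $\sup_{s\le r}\phi(x_0,s)$ at free boundary points. Let $v_t$ be given by Lemma \ref{const} for $B=B_1(0)$ and large $t$. Let $x_t\in F(v_t)$ be a point of $S(v_t)$ closest to the origin, and $\rho=|x_t|\in(0,1)$. The ball $B_{3\rho}(0)$ is mixed, so $v_t\le C$ there by Lemma \ref{mixed}. Thus $\phi(x_t,s)\le C$ for $s\le\rho$ by Theorem \ref{nondeg}, and for $s\ge\rho$ by doubling. Consequently $v_t(x_t)+\sup_s\phi(x_t,s)\le C$, whereas $\sup_{B_2(x_t)}v_t\ge t-C$ is unbounded.
\end{example}

\section{Weak geometry}\label{s:geom}

The distance and density estimates of \cite[Section 7]{LST} assume (H1) and (H2) at every free boundary point. Theorem \ref{main} gives versions that hold for all $A_2$ weights.

\begin{corollary}\label{density}
If $x_0\in S(u)$ and $B_{4r}(x_0)\Subset\Omega$, then
\[
\sup_{B_r(x_0)}u\le C\sup_{B_{r/2}(x_0)}u\qquad\text{and}\qquad|\{u>0\}\cap B_r(x_0)|\ge c\,|B_r(x_0)| .
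\]
In particular, the free boundary of a continuous local minimizer has measure zero.
\end{corollary}

\begin{proof}
The first inequality follows from Theorem \ref{main} and Lemma \ref{gaugelem}. Together with Theorem \ref{lin2}(a), it gives $\omega(\{u>0\}\cap B_r)\ge c\,\omega(B_r)$, and \eqref{Ainf} yields the second. By the Lebesgue density theorem, $|S(u)\cap Z|=0$. If $u$ is continuous, then $F(u)=S(u)\cap Z$.
\end{proof}

\begin{corollary}
Suppose that $u(x)>0$, $\rho=\dist(x,F(u))>0$ and $B_{8\rho}(x)\Subset\Omega$. If $z\in F(u)$ and $|x-z|=\rho$, then
\[
u(x)\simeq u(z)+\Psi(z,\rho).
\]
\end{corollary}

\begin{proof}
The function $u$ is a positive solution in $B_\rho(x)$. By continuity at $x$, Corollary \ref{density} and the Harnack inequality,
\[
u(x)\le\sup_{B_\rho(z)}u\le\sup_{B_{2\rho}(x)}u\le C\sup_{B_{\rho/2}(x)}u\le Cu(x).
\]
Now apply Theorem \ref{main} at $z$.
\end{proof}

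Finally, the zero set has positive density wherever $\phi$ decays at a power rate. This covers the setting (H1)--(H2) and, by \eqref{decay} with $q<1+2/d$, every free boundary point when $\omega\in A_{1+2/d}$.

\begin{corollary}
Let $u$ be continuous at $x_0\in F(u)$, and let $B_{4r}\Subset\Omega$. Suppose that $\phi(s)\le K(s/r)^\gamma\phi(r)$ for all $s\le r$, where $\gamma>0$. Then $|Z\cap B_r|\ge\theta_0|B_r|$, with $\theta_0>0$ depending only on $d$, $[\omega]_{A_2}$, $K$ and $\gamma$.
\end{corollary}

\begin{proof}
Let $\theta=|Z\cap B_r|/|B_r|$. Since $u(x_0)=0$, Theorem \ref{nondeg}, \eqref{Hm} and \eqref{sums} give
\[
c\,\phi(r)^2\le H(r/2)^2=\sum_{k\ge0}\Delta_k\le CK^2\phi(r)^2\sum_{k\ge0}4^{-\gamma k}\min\{1,2^{dk}\theta\}.
\]
The last sum tends to zero with $\theta$, so $\theta$ is bounded from below.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} Alt, H. W. and Caffarelli, L. A. {\it Existence and regularity for a minimum problem with free boundary.} J. Reine Angew. Math. 325 (1981), 105--144.

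\bibitem{CW} Chanillo, S. and Wheeden, R. L. {\it Weighted Poincar\'e and Sobolev inequalities and estimates for weighted Peano maximal functions.} Amer. J. Math. 107 (1985), 1191--1226.

\bibitem{CF} Coifman, R. R. and Fefferman, C. {\it Weighted norm inequalities for maximal functions and singular integrals.} Studia Math. 51 (1974), 241--250.

\bibitem{DHN} De Philippis, G., Hirsch, J. and Nahon, M. {\it Optimal regularity for vectorial, higher order and non-minimizing Bernoulli problems.} arXiv:2609.12180.

\bibitem{dPT} dos Prazeres, D. and Teixeira, E. V. {\it Cavity problems in discontinuous media.} Calc. Var. Partial Differential Equations 55 (2016), Art. 10.

\bibitem{FJK} Fabes, E., Jerison, D. and Kenig, C. {\it The Wiener test for degenerate elliptic equations.} Ann. Inst. Fourier (Grenoble) 32 (1982), no. 3, 151--182.

\bibitem{FKS} Fabes, E., Kenig, C. and Serapioni, R. {\it The local regularity of solutions of degenerate elliptic equations.} Comm. Partial Differential Equations 7 (1982), 77--116.

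\bibitem{G} Gustin, W. {\it Boxing inequalities.} J. Math. Mech. 9 (1960), 229--239.

\bibitem{HKM} Heinonen, J., Kilpel\"ainen, T. and Martio, O. {\it Nonlinear potential theory of degenerate elliptic equations.} Dover, Mineola, NY, 2006.

\bibitem{KM} Kilpel\"ainen, T. and Mal\'y, J. {\it The Wiener test and potential estimates for quasilinear elliptic equations.} Acta Math. 172 (1994), 137--161.

\bibitem{LST} Lamboley, J., Sire, Y. and Teixeira, E. V. {\it Free boundary problems involving singular weights.} arXiv:1711.08339.

\bibitem{NNS} Nascimento, T. M., Nguyen, X. H. and Stinga, P. R. {\it Regularity of solutions to degenerate and singular free boundary problems with volume constraint.} arXiv:2508.04856.

\bibitem{ST} Snelson, S. and Teixeira, E. V. {\it On the Bernoulli problem with unbounded jumps.} arXiv:2210.11494.

\end{thebibliography}
\end{document}
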